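\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rmld}{\operatorname{rmld}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trace}{\operatorname{trace}}

\title[Reciprocal ML degrees by counting zeros on a curve]{Reciprocal maximum likelihood degrees\\ by counting zeros on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H05, 05B35, 62R01}
\keywords{maximum likelihood degrees, matroids, deletion-contraction, algebraic curves}

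\begin{document}

\begin{abstract}
We give an elementary proof of the formula $(-2)^r\chi_M(\frac12)$, due to Eur, Fife, Samper, and Seynnaeve, for the reciprocal maximum likelihood degree of a diagonal linear concentration model, and of its extension to score equations of any degree. The deletion-contraction relation is obtained directly by comparing the poles of two functions on a smooth curve. This answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$, and let $\cL\subseteq\CC^{[n]}$ be a linear subspace of dimension $r$. When its vectors are read as diagonal matrices, $\cL$ is called a \textbf{diagonal linear concentration model}. The inverses of its invertible elements form a smooth closed subvariety of $(\CC^*)^{[n]}$, whose closure in $\CC^{[n]}$ is denoted $\cL^{-1}$. The \textbf{reciprocal maximum likelihood degree} $\rmld(\cL)$ counts, with multiplicity, the complex critical points on $\cL^{-1}\cap(\CC^*)^{[n]}$ of the \textbf{log-likelihood function}
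\[
\ell_S(K)=\log\det K-\trace(SK),
\]
where $S$ is a generic symmetric matrix. In the terminology of \cite{STZ20}, this is the maximum likelihood (ML) degree of $\cL$ as a linear covariance model.

\medskip
For $I\subseteq[n]$, write $\cL_{|I}$ for the projection of $\cL$ to $\CC^I$. The matroid $M$ of $\cL$ has rank function $\rk I=\dim\cL_{|I}$ and characteristic polynomial
\[
\chi_M(q)=\sum_{I\subseteq[n]}(-1)^{|I|}q^{\,r-\rk I}.
\]
We allow $M$ to have loops. Our purpose is to give a short proof of the following theorem of Eur, Fife, Samper, and Seynnaeve.

\begin{thm}[\cite{EFSS21}]\label{thm:main1}
Every diagonal linear concentration model $\cL$ of dimension $r$ with matroid $M$ satisfies
\[
\rmld(\cL)=(-2)^r\chi_M(\tfrac12).
\]
\end{thm}

The case of uniform matroids settled a polynomiality question from \cite{STZ20}.

\begin{cor}[\cite{EFSS21}]\label{cor:uniform}
If $\cL\subseteq\CC^{[n]}$ is a general subspace of dimension $r\geq1$, then
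\[
\rmld(\cL)=\sum_{i=1}^r\binom{n-i-1}{r-i}2^{r-i}.
\]
\end{cor}

To write down the critical equations, put $K=\operatorname{diag}(x)$ and $s_i=S_{ii}$. In the coordinates $y_i=x_i^{-1}$, the differential of $\ell_S$ is $\sum_i(s_ix_i^2-x_i)\,\mathrm dy_i$. Its restriction to $\cL$ vanishes exactly where its coefficient vector lies in $\cL^\perp$, the orthogonal complement for the bilinear form $\langle y,z\rangle=\sum_iy_iz_i$; this is \cite[Proposition 4.3]{STZ20}. Theorem~\ref{thm:main1} is therefore the case $d=2$ of the next statement.

\begin{thm}[\cite{EFSS21}]\label{thm:main2}
Let $\cL\subseteq\CC^{[n]}$ be a subspace of dimension $r$ with matroid $M$, and let $d\geq1$ be an integer. For generic $s\in\CC^{[n]}$, the system
\begin{equation}\label{eq:score}\tag{$\dagger$}
(x_1^{-1},\ldots,x_n^{-1})\in\cL,\qquad (s_1x_1^d-x_1,\ldots,s_nx_n^d-x_n)\in\cL^\perp
\end{equation}
has exactly $(-d)^r\chi_M(\frac1d)$ solutions in $(\CC^*)^{[n]}$, each of multiplicity one.
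\end{thm}

The proof in \cite{EFSS21}, which is the only earlier one known to us, counts solutions on all of $\cL^{-1}$ and then removes those outside the torus by M\"obius inversion. It relies on the degree, the Cohen--Macaulay property, and the stratification of $\cL^{-1}$ \cite{PS06}, on its tangent cones \cite{SSV13}, and on a formula for intersection multiplicities at singular points. A deletion-contraction relation is deduced afterwards, and \cite[Section 5]{EFSS21} asks for a proof in which that relation appears geometrically.

We prove the relation first, and need none of these tools. Leaving one parameter $s_e$ free turns the solutions of \eqref{eq:score} into a smooth curve. The solutions for $\cL$, for its deletion, and for its contraction are the zeros of three functions $f$, $z_e$, and $y_e$ on this curve. We check that $f$ and $y_e^dz_e$ have the same order at every point at infinity. They thus have equally many zeros, and this equality is the relation.

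\begin{rem}
Geometric recursions of this kind are known for discrete likelihood functions. Denham, Garrousian, and Schulze \cite{DGS12} proved one for the variety of critical points of a hyperplane arrangement, and Huh and Sturmfels \cite[Section 3]{HS14} gave one for ML degrees by specializing a single data coordinate. Our strategy is in the same spirit. For $d=2$, the leading part of our map $\Phi_\cL$ below is the parametrization of the dual variety of $\cL^{-1}$ by $\cL\times\cL^\perp$ due to Matsubara-Heo and Telen \cite[Section 4]{MT26}. That parametrization is used in \cite{BKW26} to compute the polar degrees of $\cL^{-1}$ by tropical methods, and in \cite{BB26} to describe degenerations of the dual variety through deletion and contraction.
\end{rem}

\noindent\textbf{Outline.}
Section~\ref{sec:score} presents \eqref{eq:score} as a fiber of a polynomial map between vector spaces and constructs the curve. Section~\ref{sec:lemmas} describes the points at infinity of the curve. Section~\ref{sec:delcon} counts zeros and proves Theorem~\ref{thm:main2}.

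\subsection*{Notation}
For a vector $v$, we let $\supp(v)=\{i\mid v_i\neq0\}$ and $v_{|I}=(v_i)_{i\in I}$. The deletion and the contraction of $e\in[n]$ are the subspaces
\[
\cL_{\setminus e}=\{y_{|[n]\setminus e}\mid y\in\cL\},\qquad \cL_{/e}=\{y_{|[n]\setminus e}\mid y\in\cL,\ y_e=0\},
\]
with matroids $M\setminus e$ and $M/e$. The element $e$ is a loop if the $e$-th unit vector lies in $\cL^\perp$, and a coloop if it lies in $\cL$. Fibers are scheme-theoretic, and ``generic'' means ``in a suitable dense Zariski open set''. Until the proof of Theorem~\ref{thm:main2}, we fix $d\geq2$.

\section{Score maps and score curves}\label{sec:score}

We use two textbook facts from algebraic geometry.

\begin{thm}\label{thm:facts}
The following hold over $\CC$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{fibers} \textup{\cite[III.10.7]{Har77}, \cite[Proposition 7.16]{Har92}} The generic fiber of a polynomial map $\CC^a\to\CC^b$ is empty or smooth of pure dimension $a-b$. If $a=b$, all generic fibers have the same finite number of points.
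\item\label{zeros} \textup{\cite[I.6 and II.6.10]{Har77}} A smooth closed curve $C\subseteq\CC^a$, possibly disconnected, is obtained from a smooth projective curve by removing finitely many points, called its \textbf{punctures}. At each puncture, some coordinate of $\CC^a$ has a pole. If a regular function $g$ on $C$ has finitely many zeros, then their number with multiplicity is
\[
Z(g)=-\sum_{p\text{ a puncture}}\ord_p g.
\]
\end{enumerate}
\end{thm}

Define the \textbf{score map} of $\cL$ by
\[
\Phi_\cL\colon\cL\times\cL^\perp\to\CC^{[n]},\qquad (y,z)\mapsto\big(y_i^dz_i+y_i^{d-1}\big)_{i\in[n]}.
\]
Its source and target are vector spaces of dimension $n$. By Theorem~\ref{thm:facts}\ref{fibers}, a generic fiber consists of a fixed number of reduced points, which we denote by $\cD(\cL)$.

\begin{lemma}\label{lem:fiber}
For $s\in(\CC^*)^{[n]}$, the subscheme of $(\CC^*)^{[n]}$ defined by \eqref{eq:score} is isomorphic to $\Phi_\cL^{-1}(s)$.
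\end{lemma}

\begin{proof}
As $d\geq2$ and $s_i\neq0$, the equation $y_i^dz_i+y_i^{d-1}=s_i$ makes $y_i$ invertible, and so can be rewritten as
\begin{equation}\label{eq:z}
z_i=s_iy_i^{-d}-y_i^{-1}.
\end{equation}
Eliminate $z$ and substitute $x_i=y_i^{-1}$.
\end{proof}

Now let $e\in[n]$ be neither a loop nor a coloop. For $s'=(s_i)_{i\neq e}$, define the \textbf{score curve} by omitting the $e$-th equation:
\[
C=\{(y,z)\in\cL\times\cL^\perp\mid y_i^dz_i+y_i^{d-1}=s_i\text{ for all }i\neq e\}.
\]
This is a fiber of a polynomial map $\CC^n\to\CC^{n-1}$, so for generic $s'$ it is a smooth curve. We allow it to be empty. Given one more number $s_e$, put
\[
f=y_e^dz_e+y_e^{d-1}-s_e.
\]

\begin{lemma}\label{lem:three}
The subschemes of $C$ cut out by $f$, by $z_e$, and by $y_e$ are isomorphic, respectively, to
\[
\Phi_\cL^{-1}(s',s_e),\qquad\Phi_{\cL_{\setminus e}}^{-1}(s'),\qquad\Phi_{\cL_{/e}}^{-1}(s').
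\]
\end{lemma}

\begin{proof}
The first claim holds by definition. Since $e$ is neither a loop nor a coloop, forgetting $y_e$ and $z_e$ is injective on $\cL\times\cL^\perp$. It sends the hyperplane $\{z_e=0\}$ into $\cL_{\setminus e}\times(\cL_{\setminus e})^\perp$, and the hyperplane $\{y_e=0\}$ into $\cL_{/e}\times(\cL_{/e})^\perp$. All four spaces have dimension $n-1$, so both maps are linear isomorphisms. They carry the equations of $C$ to those of the stated fibers.
\end{proof}

\section{Two lemmas on the behavior at infinity}\label{sec:lemmas}

The first lemma will rule out unwanted leading terms at the punctures of $C$. It is a variant of the dimension count in \cite[Lemma 3.1]{EFSS21}.

\begin{lemma}\label{lem:generic}
Let $F$ be a nonempty finite set and $\cN\subseteq\CC^F$ a linear subspace. For generic $s\in\CC^F$, no pair $(c,w)\in\cN\times\cN^\perp$ satisfies $c_i^dw_i=s_i$ for all $i\in F$.
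\end{lemma}

\begin{proof}
Since $\dim(\cN\times\cN^\perp)=|F|$, a generic $s$ admits only finitely many such pairs. But if $s\neq0$, one pair gives infinitely many, namely $(\lambda c,\lambda^{-d}w)$ for $\lambda\in\CC^*$.
\end{proof}

\begin{lemma}\label{lem:punctures}
Let $e$ be neither a loop nor a coloop, and let $s'$ be generic. At each puncture $p$ of $C$, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{big} $y_e\to\infty$, and $y_ez_e$ tends to a positive integer $a_p$;
\item\label{small} $y_e\to0$, and $y_e^dz_e$ tends to a number $b_p\in\CC^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $s'$ with nonzero entries, such that $C$ is smooth, and such that for each nonempty $F\subseteq[n]\setminus e$, the vector $s'_{|F}$ satisfies the conclusion of Lemma~\ref{lem:generic} for both $\cN=\cL_{|F}$ and $\cN=(\cL_{/e})_{|F}$. These are finitely many generic conditions. Let $t$ be a local coordinate centered at $p$. All limits are taken as $t\to0$.

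\smallskip
\emph{Case 1: some coordinate of $y$ has a pole at $p$.}
Let $k$ be the largest order of such a pole. Then $c=\lim t^ky$ is a nonzero vector of $\cL$, and $F=\supp(c)\setminus e$ is nonempty because $e$ is not a coloop. For $i\in F$ we have $y_i\to\infty$, so \eqref{eq:z} gives $y_iz_i=s_iy_i^{1-d}-1\to-1$, and hence $c_it^{-k}z_i\to-1$. As $\langle c,z\rangle=0$ on $C$, we get
\[
c_et^{-k}z_e=-\sum_{i\in F}c_it^{-k}z_i\longrightarrow|F|>0.
\]
In particular $c_e\neq0$. Thus $y_e\to\infty$ and $y_ez_e\to|F|$, which is \ref{big}.

\smallskip
\emph{Case 2: no coordinate of $y$ has a pole at $p$.}
Then some coordinate of $z$ has one; let $k$ be the largest order of such a pole. Now $w=\lim t^kz$ is a nonzero vector of $\cL^\perp$, and $F=\supp(w)\setminus e$ is nonempty because $e$ is not a loop. For $i\in F$ the function $z_i$ has a pole of order $k$, so \eqref{eq:z} forces $y_i\to0$, and then $y_i^dz_i=s_i-y_i^{d-1}\to s_i\neq0$. Hence each $y_i$ with $i\in F$ vanishes to order exactly $m=k/d$. The vector $c=\lim t^{-m}y_{|F}$ lies in $\cL_{|F}$ and satisfies
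\[
c_i^dw_i=s_i\qquad\text{for all }i\in F.
\]

If $w_e=0$, then $w_{|F}\in(\cL_{|F})^\perp$, contrary to the choice of $s'$. So $w_e\neq0$. The relation $\langle y,w\rangle=0$ reads $w_ey_e=-\sum_{i\in F}w_iy_i$, and shows that $c_e=\lim t^{-m}y_e$ is finite. Being a limit of vectors of $\cL_{|F\cup e}$, the vector $(c,c_e)$ lies in $\cL_{|F\cup e}$.

If $c_e=0$, then $c\in(\cL_{/e})_{|F}$. But $w_{|F}$ is orthogonal to $(\cL_{/e})_{|F}$, since $w\in\cL^\perp$ is supported on $F\cup e$. This again contradicts the choice of $s'$, so $c_e\neq0$. Thus $y_e\to0$ and $y_e^dz_e\to c_e^dw_e\neq0$, which is \ref{small}.
\end{proof}

\section{Deletion-contraction}\label{sec:delcon}

We now count zeros on the score curve.

\begin{prop}\label{prop:delcon}
For every $e\in[n]$,
\[
\cD(\cL)=\begin{cases}
0&\text{if $e$ is a loop,}\\
(d-1)\,\cD(\cL_{/e})&\text{if $e$ is a coloop,}\\
\cD(\cL_{\setminus e})+d\,\cD(\cL_{/e})&\text{otherwise.}
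\end{cases}
\]
\end{prop}

\begin{proof}
If $e$ is a loop, then the $e$-th coordinate of $\Phi_\cL$ is identically zero, so the generic fiber is empty. If $e$ is a coloop, then $\cL=\cL_{/e}\times\CC$ and $\cL^\perp=(\cL_{/e})^\perp\times\{0\}$, so $\Phi_\cL$ is the product of $\Phi_{\cL_{/e}}$ and the map $y_e\mapsto y_e^{d-1}$.

In the remaining case, choose $(s',s_e)$ generic, so that Lemma~\ref{lem:punctures} applies and the three fibers in Lemma~\ref{lem:three} are generic fibers. Then $f$, $z_e$, and $y_e$ have finitely many zeros on $C$, and
\[
Z(f)=\cD(\cL),\qquad Z(z_e)=\cD(\cL_{\setminus e}),\qquad Z(y_e)=\cD(\cL_{/e}).
\]
The curve $C$ does not depend on $s_e$, so we may also assume that $s_e$ is none of the finitely many numbers $b_p$. The quotient
\[
\frac{f}{y_e^dz_e}=1+\frac{y_e^{d-1}-s_e}{y_e^dz_e}
\]
tends to $1+1/a_p$ at a puncture of type \ref{big}, and to $1-s_e/b_p$ at a puncture of type \ref{small}. These limits are finite and nonzero, so $f$ and $y_e^dz_e$ have the same order at every puncture. By Theorem~\ref{thm:facts}\ref{zeros},
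\[
Z(f)=Z(y_e^dz_e)=Z(z_e)+d\,Z(y_e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $d\geq2$. By Lemma~\ref{lem:fiber}, the system \eqref{eq:score} has $\cD(\cL)$ solutions for generic $s$, each of multiplicity one. Splitting the sum that defines $\chi_M$ according to whether $e\in I$ gives the usual recursion
\[
\chi_M(q)=\begin{cases}
0&\text{if $e$ is a loop,}\\
(q-1)\,\chi_{M/e}(q)&\text{if $e$ is a coloop,}\\
\chi_{M\setminus e}(q)-\chi_{M/e}(q)&\text{otherwise.}
\end{cases}
\]
Here $M/e$ has rank $r-1$ in the last two cases, and $M\setminus e$ has rank $r$ in the last. Setting $q=\frac1d$ and multiplying by $(-d)^r$, we see that $(-d)^r\chi_M(\frac1d)$ obeys the recursion of Proposition~\ref{prop:delcon}. For $n=0$, both this number and $\cD(\cL)$ equal $1$. They therefore agree for all $n$, by induction.

Finally, let $d=1$ and $n\geq1$. Pairing the two vectors in \eqref{eq:score} gives $\sum_i(s_i-1)=0$, which fails for generic $s$. So there are no solutions, in agreement with $\chi_M(1)=\sum_I(-1)^{|I|}=0$.
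\end{proof}

\begin{rem}
To see the argument in a small case, take $d=2$, $e=3$, and $\cL=\{y_1+y_2+y_3=0\}$. Then $z_1=z_2=z_3$, and $C$ is given by $y_i^2z_3+y_i=s_i$ for $i=1,2$. Each of $z_3$ and $y_3$ has one zero on $C$. There are three punctures over $z_3=0$, with $a_p=1,1,2$, and two over $z_3=\infty$, with $b_p=(\sqrt{s_1}\pm\sqrt{s_2})^2$. Both $f$ and $y_3^2z_3$ have simple poles at the first three, and are finite and nonzero at the other two. Hence $\rmld(\cL)=3=1+2\cdot1$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
A general subspace has the uniform matroid $U_{r,n}$. Let $D_{r,n}$ be its reciprocal ML degree. Proposition~\ref{prop:delcon} with $d=2$ gives $D_{0,n}=0$ and $D_{n,n}=1$ for $n\geq1$, and
\[
D_{r,n}=D_{r,n-1}+2D_{r-1,n-1}\qquad\text{for }0<r<n.
\]
The stated sum has the same boundary values, with $\binom{-1}{0}=1$, and satisfies the same recursion by Pascal's rule.
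\end{proof}

\end{document}
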